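\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\st}{st}

\title[One Sacks real but not two]{The Halpern--L\"auchli theorem for ultrafilters:\\ one Sacks real but not two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrafilter can survive the addition of a new real if and only if it survives Sacks forcing, if and only if it satisfies a one-dimensional form of the Halpern--L\"auchli theorem. The standard examples survive much more. We consider whether this is always so, that is, whether a Sacks-indestructible ultrafilter must also be preserved by products or by iterations of Sacks forcing.

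We give a negative answer in both cases. Under the Continuum Hypothesis, there is an ultrafilter that is preserved by Sacks forcing, but is destroyed in every extension whose new reals have more than one degree over the ground model. It satisfies the Halpern--L\"auchli theorem for one tree and fails it for two. The main ingredient is a partition theorem, proved in ZFC, for sets that carry spread probability measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interaction between the Ramsey theory of trees and the preservation of ultrafilters by forcing. An ultrafilter $\Uc$ on a countable set is \emph{preserved} in an extension $W$ of the universe $V$ if it generates an ultrafilter in $W$. Otherwise it is \emph{destroyed} in $W$. A forcing notion preserves $\Uc$ if all its generic extensions do. There are always ultrafilters that are destroyed by every new real \cite[Section 6.2]{BJ}. Those that can survive a new real are described by a partition theorem.

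\subsection{The Halpern--L\"auchli theorem and ultrafilters}

For a tree $T\subseteq 2^{<\omega}$, let $T(n)=T\cap 2^n$. The Halpern--L\"auchli theorem \cite{HL} implies that for every $f\colon\bigcup_n(2^n)^d\to 2$ there are perfect trees $T_0,\dots,T_{d-1}$ and an infinite set $A\subseteq\omega$ such that $f$ is constant on
\[
\bigcup_{n\in A}T_0(n)\times\dots\times T_{d-1}(n).
\]
Call a nonprincipal ultrafilter $\Uc$ on $\omega$ a \emph{$d$-HL ultrafilter} if $A$ can always be found in $\Uc$. The case $d=1$ is tied to Sacks forcing, $\Sb$.

\begin{theorem}[see Miller \cite{Mi} and Chodounsk\'y, Guzm\'an, and Hru\v s\'ak \cite{CGH}]\label{thm:miller}
The following are equivalent for a nonprincipal ultrafilter $\Uc$ on $\omega$.
\begin{enumerate}
\item $\Uc$ is preserved in some extension that contains a new real.
\item $\Uc$ is preserved by $\Sb$.
\item $\Uc$ is $1$-HL.
\end{enumerate}
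\end{theorem}

Such ultrafilters are called \emph{Sacks-indestructible}. They include the P-points \cite{BJ} and the ultrafilters of character less than the continuum \cite{CGH}, and they are closed under products and Rudin--Keisler images \cite{Mi}.

In the classical examples, preservation does not stop at one real. Baumgartner and Laver \cite{BL} showed that selective ultrafilters are preserved by countable support iterations of $\Sb$, and the same holds for P-points \cite{BJ}. Laver \cite{La} showed that selective ultrafilters are preserved by countable support products of $\Sb$. More recently, Fischer and Schembecker \cite{FS} proved a general transfer theorem: an ultrafilter preserved by the countable power of $\Sb$ is \emph{universally Sacks-indestructible}, that is, preserved by all countable support products and iterations of $\Sb$.

These results leave a basic question. Can the countable power be replaced by a single Sacks real? In combinatorial terms, does the Halpern--L\"auchli property of an ultrafilter depend on the dimension at all? We know of no earlier example separating any of these notions for ultrafilters. (For maximal almost disjoint families, single and iterated Sacks forcing were compared by Brendle and Yatabe \cite{BY}.)

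\subsection{The main theorem}

We show that preservation can stop as early as possible.

\begin{theorem}\label{thm:main}
Assume the Continuum Hypothesis. There is a nonprincipal ultrafilter $\Uc$ on $\omega$ with the following properties.
\begin{enumerate}
\item $\Uc$ is $1$-HL and is preserved by $\Sb$.
\item $\Uc$ is not $2$-HL.
\item $\Uc$ is destroyed in every extension containing reals $x$ and $y$ with $x\notin V$ and $y\notin V[x]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the Continuum Hypothesis, there is a Sacks-indestructible ultrafilter that is destroyed both by $\Sb\times\Sb$ and by $\Sb*\dot\Sb$. The ultrafilter it generates after one Sacks real is destroyed by every further real.
\end{corollary}

The proof measures the size of a set by the \emph{spread} measures it carries. This notion comes from Talagrand \cite{Ta}; see also \cite{FKNP}. We borrow from communication complexity the observation that spreadness can be restored after conditioning by fixing a few coordinates \cite{GLMWZ}. The difficulty is that we must condition on one event for each branch of a perfect tree, without letting the constants deteriorate and without letting the fixed coordinates fill out a two-dimensional set. We achieve this by placing the events in different layers of a chain of elementary submodels.

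\subsection{Plan of the paper}

Section \ref{sec:defs} introduces large sets. In Section \ref{sec:ultra}, we state a partition theorem for large sets (Theorem \ref{thm:partition}) and derive Theorem \ref{thm:main} from it. Section \ref{sec:spread} develops the necessary facts about conditioning, and Section \ref{sec:proof} proves the partition theorem. Section \ref{sec:questions} lists some questions.

\section{Definitions}\label{sec:defs}

\subsection{Thin sets}

Let $X=2^\omega\times 2^\omega$ and $X_n=2^n\times 2^n$. For $z=(x,y)$ we write $z\uh n=(x\uh n,y\uh n)$, and for $K\subseteq X$ we write $K\uh n=\{z\uh n:z\in K\}$.

\begin{definition}
A \emph{curve} is a compact subset of $X$ on which the first projection is either constant or injective. A set $K\subseteq X$ is \emph{thin} if it is compact and is covered by countably many curves.
\end{definition}

\subsection{Spread measures and large sets}

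Let $\Omega_n$ be the set of all functions $C\colon X_n\to 2$, and let $\Omega=\bigcup_n\Omega_n$. Our ultrafilter will live on the countable set $\Omega$. For $C\in\Omega_n$ and $z\in X$, we write $C(z)$ for $C(z\uh n)$.

A \emph{pattern of level $n$} is a partial function $\sigma$ from $X_n$ to $2$. We let $|\sigma|$ be the size of its domain, and $[\sigma]=\{C\in\Omega_n:\sigma\subseteq C\}$.

\begin{definition}\label{def:large}
Let $0<q<1$ and $L\geq 1$.
\begin{enumerate}
\item A probability measure $\nu$ on $\Omega_n$ is \emph{$(q,L)$-spread off} $F\subseteq X_n$ if $\nu([\sigma])\leq Lq^{|\sigma|}$ for every pattern $\sigma$ of level $n$ whose domain is disjoint from $F$.
\item A set $A\subseteq\Omega$ is \emph{large} if there are $q$, $L$, and a thin set $K$ such that, for infinitely many $n$, some probability measure concentrated on $A\cap\Omega_n$ is $(q,L)$-spread off $K\uh n$.
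\end{enumerate}
\end{definition}

Large sets are infinite, and supersets of large sets are large. The uniform measures show that $\Omega$ is large. The purpose of the definition is the next lemma.

\begin{lemma}\label{lem:thin}
If $A$ is large and $\iota<2$, then the set
\[
F_\iota(A)=\{z\in X: C(z)=\iota\text{ for all }C\in A\}
\]
is thin.
\end{lemma}

\begin{proof}
The set is closed. Let $q$, $L$, and $K$ witness that $A$ is large, and let $z_1,\dots,z_m$ be distinct points of $F_\iota(A)\setminus K$. For all sufficiently large $n$, their restrictions to $n$ are distinct and lie outside $K\uh n$. The pattern giving them the value $\iota$ is extended by every member of $A\cap\Omega_n$, so $1\leq Lq^m$. Hence $F_\iota(A)\setminus K$ is finite, and singletons are curves.
\end{proof}

\section{The ultrafilter}\label{sec:ultra}

The combinatorial core of the paper is the following theorem of ZFC. We postpone its proof, and first show how it yields Theorem \ref{thm:main}.

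\begin{theorem}\label{thm:partition}
Let $A_0\supseteq A_1\supseteq\cdots$ be large sets, and for each $C\in\Omega$ let $\varphi_C\colon 2^\omega\to 2$ be continuous. There are a nonempty perfect set $R\subseteq 2^\omega$ and a color $\iota<2$ such that, for
\[
H=\{C\in\Omega:\varphi_C(x)=\iota\text{ for all }x\in R\},
\]
the set $A_e\cap H$ is large for every $e$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
List all families $(\varphi_C)_{C\in\Omega}$ of continuous functions in order type $\omega_1$. We build an increasing sequence of countably generated filters of large sets, starting with $\{\Omega\}$ and taking unions at limits. At a successor step, choose a decreasing sequence $(A_e)$ generating the current filter, apply Theorem \ref{thm:partition} to the next family, and adjoin the resulting set $H$. Let $\Uc$ be the union of these filters.

Given $B\subseteq\Omega$, let $\varphi_C$ be constantly $1$ for $C\in B$ and constantly $0$ otherwise. The corresponding set $H$ is $B$ or its complement. Thus $\Uc$ is an ultrafilter, and it is nonprincipal because its members are infinite. Enumerate $\Omega$ as $C_0,C_1,\dots$ by nondecreasing level, so that the level of $C_m$ is at most $m$. We identify $\Omega$ with $\omega$ in this way.

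\medskip
(1) Given $f\colon 2^{<\omega}\to 2$, the family $\varphi_{C_m}(x)=f(x\uh m)$ provides a perfect tree and a set of levels in $\Uc$ on which $f$ is constant. So $\Uc$ is $1$-HL.

Preservation follows by Theorem \ref{thm:miller}, or directly as follows. Below any Sacks condition, a name for a subset of $\Omega$ is given on some perfect set $P$ by a continuous function $g\colon P\to 2^\Omega$ of the generic real. Take a homeomorphism $h\colon 2^\omega\to P$ and let $\varphi_C(x)=g(h(x))(C)$. For the corresponding $R$ and $H\in\Uc$, the condition $h[R]$ forces that $H$ is contained in or disjoint from the named set.

\medskip
(2) For $s,t\in 2^m$, let $f(s,t)=C_m(s\uh n,t\uh n)$, where $n$ is the level of $C_m$. Suppose $f$ has constant value $\iota$ on $\bigcup_{m\in A}T_0(m)\times T_1(m)$, where $A\in\Uc$ and $T_0,T_1$ are perfect. Then the product of the sets of branches of $T_0$ and $T_1$ is contained in $F_\iota(A)$. Every curve is nowhere dense relative to this product. By the Baire category theorem, this contradicts Lemma \ref{lem:thin}.

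\medskip
(3) Let $x\notin V$ and $y\notin V[x]$, and suppose that some $A\in\Uc$ is contained in or disjoint from $\{C:C(x,y)=1\}$. Then $(x,y)$ lies in $F_\iota(A)$, as interpreted in the extension, for some $\iota$. In $V$, this set is covered by a sequence of curves. Both the covering and the property of being a curve are $\Pi^1_1$ in the codes, so they remain true in the extension. Hence $(x,y)$ lies on a curve coded in $V$.

If the first projection is constant on this curve, then $x\in V$. If it is injective, then $y$ is the only point of a compact set coded in $V[x]$, so $y\in V[x]$. Both are impossible.
\end{proof}

Corollary \ref{cor:main} follows by taking $x$ to be the first Sacks real.

\section{Conditioning a spread measure}\label{sec:spread}

The goal of this section is Lemma \ref{lem:amalg}, which produces a spread measure on an intersection of finitely many events. Its constants do not depend on the number of events.

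\subsection{The limit measure}\label{sub:limit}

Fix a large set $A$, witnessed by $q$, $L$, $K$, and measures $\nu_n$ for $n$ in an infinite set $N$. Put $p=(1+q)/2$. Fix a nonprincipal ultrafilter $\Dc$ on $\omega$ containing $N$. The phrase ``almost all $n$'' refers to $\Dc$. For $E\subseteq\Omega$, let
\[
\mu(E)=\lim_{n\to\Dc}\nu_n(E\cap\Omega_n).
\]
We identify the subsets of $\Omega$ with the clopen subsets of $\beta\Omega$, and extend $\mu$ to a countably additive probability measure on the $\sigma$-algebra that they generate.

A \emph{virtual point} is a class modulo $\Dc$ of sequences $(z_n)\in\prod_nX_n$ such that $z_n\notin K\uh n$ for almost all $n$. We fix a representative $(z_n)$ of each virtual point $z$. Its \emph{standard part} $\st(z)$ is the point of $X$ such that, for every $k$, we have $z_n\uh k=\st(z)\uh k$ for almost all $n$.

A \emph{virtual pattern} is a function $\sigma$ from a finite set of virtual points to $2$. Let
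\[
[\sigma]=\bigcup_n\{C\in\Omega_n:C(z_n)=\sigma(z)\text{ for all }z\in\dom\sigma\}.
\]
Distinct virtual points differ at almost all $n$, so
\begin{equation}\label{eq:spread}
\mu([\sigma])\leq Lq^{|\sigma|}.
\end{equation}

Fix a sufficiently large regular cardinal $\theta$. A \emph{model} is a countable elementary submodel of $H_\theta$ containing the objects just defined. For a model $M$, let $\Gc_M$ be the $\sigma$-algebra on $\beta\Omega$ generated by the subsets of $\Omega$ that belong to $M$. Every member of $\Gc_M$ can be approximated in measure by such subsets. We write $\mu(B\mid M)$ for the conditional probability of $B$ given $\Gc_M$. Relations between measurable functions are understood to hold almost everywhere.

\subsection{Conditional spread}

Outside a model, the estimate \eqref{eq:spread} holds conditionally, and without the constant $L$.

\begin{lemma}\label{lem:cond}
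If $M$ is a model and $\sigma$ is a virtual pattern with $\dom\sigma\cap M=\emptyset$, then $\mu([\sigma]\mid M)\leq q^{|\sigma|}$.
\end{lemma}

\begin{proof}
Suppose not, and let $m=|\sigma|$. There are a rational $r>q^m$ and a set $E\in\Gc_M$ with $\mu(E\cap[\sigma])>r\mu(E)$. By approximation, we may take $E$ to be a subset of $\Omega$ that belongs to $M$. Note that $\mu(E)>0$.

The domain of $\sigma$ avoids every finite set of virtual points in $M$. By elementarity, we can therefore choose virtual patterns $\sigma_0,\sigma_1,\ldots\in M$ of size $m$, with pairwise disjoint domains, such that $\mu(E\cap[\sigma_j])>r\mu(E)$ for all $j$. For integers $t,T\geq 1$,
\[
r^t\mu(E)\leq\int\Bigl(\frac1T\sum_{j<T}1_{[\sigma_j]}\Bigr)^t d\mu\leq Lq^{mt}+\frac{t^2}{T}.
\]
The first inequality is Jensen's inequality on $E$. For the second, expand the power and apply \eqref{eq:spread} to the terms with $t$ distinct indices. The other terms form a proportion at most $t^2/T$. Letting $T\to\infty$ gives $r^t\mu(E)\leq Lq^{mt}$ for all $t$, contrary to $r>q^m$.
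\end{proof}

\begin{definition}
Let $B\subseteq\Omega$ and let $M$ be a model. A \emph{certificate for $B$ over $M$} is a triple $(\sigma,\Gamma,\ell)$, where $\sigma$ is a virtual pattern with $\dom\sigma\cap M=\emptyset$, $\Gamma\in\Gc_M$, and $\ell\geq1$ is an integer, such that the following hold on $\Gamma$:
\begin{enumerate}
\item $\mu(B\cap[\sigma]\mid M)\geq1/\ell$;
\item $\mu(B\cap[\sigma]\cap[\tau]\mid M)\leq p^{|\tau|}\mu(B\cap[\sigma]\mid M)$, for each virtual pattern $\tau$ whose domain is disjoint from $M\cup\dom\sigma$.
\end{enumerate}
\end{definition}

A certificate remains one when $\ell$ is increased.

\begin{lemma}\label{lem:cert}
For every $B\subseteq\Omega$ and every model $M$, there are certificates $(\sigma_a,\Gamma_a,\ell_a)$, $a<\omega$, for $B$ over $M$ such that $\mu(B\setminus\bigcup_a\Gamma_a)=0$.
\end{lemma}

\begin{proof}
For each virtual pattern $\sigma$ with domain disjoint from $M$, let
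\[
w_\sigma=q^{-|\sigma|}\mu(B\cap[\sigma]\mid M).
\]
By Lemma \ref{lem:cond}, $w_\sigma\leq1$. Let $w$ be the essential supremum of these functions. It is the supremum of countably many of them. Since $w\geq w_\emptyset=\mu(B\mid M)$, it is positive almost everywhere on $B$. Hence countably many of the sets
\[
\Gamma_{\sigma,\ell}=\{w_\sigma>(q/p)w\}\cap\{\mu(B\cap[\sigma]\mid M)\geq1/\ell\}
\]
cover $B$ up to a null set.

Each $(\sigma,\Gamma_{\sigma,\ell},\ell)$ is a certificate. Indeed, condition (2) is trivial for empty $\tau$, and otherwise on $\Gamma_{\sigma,\ell}$ we have
\[
\mu(B\cap[\sigma]\cap[\tau]\mid M)\leq q^{|\sigma|+|\tau|}w\leq\frac pq\,q^{|\tau|}\mu(B\cap[\sigma]\mid M)\leq p^{|\tau|}\mu(B\cap[\sigma]\mid M).\qedhere
\]
\end{proof}

\subsection{Amalgamating certificates}

\begin{lemma}\label{lem:amalg}
Let $M_0\subseteq\dots\subseteq M_{r-1}$ be models. For $a<r$, let $(\sigma_a,\Gamma_a,\ell)$ be a certificate for $B_a\subseteq\Omega$ over $M_a$, and assume $B_a,\sigma_a\in M_{a+1}$ when $a<r-1$. Suppose that $c>0$ and that $G\in M_0$ is a subset of $\Omega$ with
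\[
\mu(G)\geq c\quad\text{and}\quad\mu(G\setminus\Gamma_a)\leq\frac{c}{2r\ell^r}\ \text{ for all }a<r.
\]
Then for almost all $n$, there is a probability measure concentrated on $A\cap\bigcap_aB_a\cap\Omega_n$ that is $(p,8L/c)$-spread off
\[
F_n=(K\uh n)\cup\{z_n:z\in\textstyle\bigcup_a\dom\sigma_a\}.
\]
\end{lemma}

\begin{proof}
Define $\rho_a$ to be $1_{B_a\cap[\sigma_a]}/\mu(B_a\cap[\sigma_a]\mid M_a)$ on $\Gamma_a$, and $0$ elsewhere. Then $0\leq\rho_a\leq\ell$, and the conditional expectation of $\rho_a$ given $\Gc_{M_a}$ is $1_{\Gamma_a}$. For $a<r-1$, the function $\rho_a$ is $\Gc_{M_{a+1}}$-measurable. Let $\rho=\prod_{a<r}\rho_a$.

For each $a<r$,
\[
\int_G\rho_0\cdots\rho_a\,d\mu=\int_{G\cap\Gamma_a}\rho_0\cdots\rho_{a-1}\,d\mu\geq\int_G\rho_0\cdots\rho_{a-1}\,d\mu-\frac c{2r}.
\]
It follows that $\int\rho\,d\mu\geq c/2$.

Next, let $\tau$ be a virtual pattern whose domain avoids $\bigcup_a\dom\sigma_a$. Let $\tau_*$ be its restriction to $M_0$. For $a<r-1$, let $\tau_a$ be its restriction to $M_{a+1}\setminus M_a$, and let $\tau_{r-1}$ be its restriction to the complement of $M_{r-1}$. The conditional expectation of $\rho_a1_{[\tau_a]}$ given $\Gc_{M_a}$ is at most $p^{|\tau_a|}$. Moreover, $1_{[\tau_*]}$ and the functions $\rho_b1_{[\tau_b]}$ for $b<a$ are $\Gc_{M_a}$-measurable. Integrating out the factors in the order $a=r-1,\dots,0$, we obtain
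\begin{equation}\label{eq:rho}
\int_{[\tau]}\rho\,d\mu\leq p^{|\tau|-|\tau_*|}\mu([\tau_*])\leq Lp^{|\tau|}.
\end{equation}

It remains to return to a finite level. Choose $m$ with $\ell^rq^m\leq p^m$. Choose a function $\rho'\colon\Omega\to[0,\ell^r]$ with finite range, vanishing outside $\bigcap_aB_a$, such that
\[
\int|\rho-\rho'|\,d\mu<\min\{c/4,Lp^m\}.
\]
Then $\int\rho'\,d\nu_n\geq c/4$ for almost all $n$. We claim that for almost all $n$, every pattern $\tau$ of level $n$ with domain disjoint from $F_n$ satisfies
\begin{equation}\label{eq:finite}
\int_{[\tau]}\rho'\,d\nu_n\leq2Lp^{|\tau|}.
\end{equation}

If $|\tau|\geq m$, the left side is at most $\ell^rLq^{|\tau|}\leq Lp^{|\tau|}$. So if the claim fails, there is a counterexample of size less than $m$ for almost all $n$. The ultraproduct of these counterexamples is a virtual pattern $\tau$ of size less than $m$, whose domain avoids $\bigcup_a\dom\sigma_a$, and for which $\int_{[\tau]}\rho'\,d\mu\geq2Lp^{|\tau|}$. This contradicts \eqref{eq:rho} and the choice of $\rho'$.

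By \eqref{eq:finite}, the normalization of $\rho'\,d\nu_n$ is the required measure.
\end{proof}

\section{Proof of Theorem \ref{thm:partition}}\label{sec:proof}

Fix $(A_i)$ and $(\varphi_C)$ as in the theorem. Carry out the definitions of Section \ref{sub:limit} for each $A_i$, obtaining $p_i$, $L_i$, $K_i$, $\Dc_i$, and $\mu_i$. From now on, models contain all these objects for every $i$. The models form a club in $[H_\theta]^\omega$, and stationarity refers to this space. We will obtain the perfect set from a binary tree of stationary sets of models.

\subsection{Stationary sets of models}

We use two standard facts \cite[Chapter 8]{Je}. A countable union of nonstationary sets is nonstationary. If $S$ is stationary and $g(M)\in M$ for all $M\in S$, then $g$ is constant on a stationary subset of $S$ (\emph{pressing down}). To \emph{shrink} a stationary set is to replace it by a stationary subset.

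The sets $E\subseteq\Omega$ with $\mu_i(E)=0$ for all but finitely many $i$ form a proper ideal. Let $\Wc$ be an ultrafilter on $\Omega$ disjoint from this ideal. For every model $M$, choose a real $x_M\in2^\omega\setminus M$. There are a color $\iota<2$ and a stationary set $S^*$ of models such that
\[
B_M=\{C\in\Omega:\varphi_C(x_M)=\iota\}\in\Wc\quad\text{for all }M\in S^*.
\]
For each $M\in S^*$ and each $i$, fix certificates
\[
(\sigma_{M,i,a},\Gamma_{M,i,a},\ell_{M,i,a}),\qquad a<\omega,
\]
for $B_M$ over $M$ with respect to $\mu_i$, as in Lemma \ref{lem:cert}.

\begin{definition}
Let $S\subseteq S^*$ be stationary. A model $M\in S$ is \emph{typical for $S$} if for all $n,i,a<\omega$ and all rational $\varepsilon>0$, both of the following sets are stationary:
\begin{gather*}
\{M'\in S:x_{M'}\uh n=x_M\uh n\},\\
\{M'\in S:\ell_{M',i,a}=\ell_{M,i,a}\text{ and }\mu_i(\Gamma_{M',i,a}\mathbin\triangle\Gamma_{M,i,a})<\varepsilon\}.
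\end{gather*}
\end{definition}

\begin{lemma}\label{lem:stat}
Let $S\subseteq S^*$ be stationary.
\begin{enumerate}
\item Given $i,a<\omega$ and $\varepsilon>0$, we can shrink $S$ so that, for a single $E\subseteq\Omega$, we have $\mu_i(\Gamma_{M,i,a}\mathbin\triangle E)<\varepsilon$ for all $M\in S$.
\item All but nonstationarily many $M\in S$ are typical for $S$.
\item Suppose $g(M)\in2^\omega\setminus M$ for all $M\in S$. Any two stationary sets $S_0,S_1\subseteq S$ can be shrunk so that $g[S_0]$ and $g[S_1]$ lie in disjoint clopen sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Approximate $\Gamma_{M,i,a}$ by a subset of $\Omega$ that belongs to $M$, and press down.

(2) Otherwise, one of the countably many requirements fails on a stationary set $S'$. Shrink $S'$ so that $x_M\uh n$ is constant, in the first case. In the second case, make $\ell_{M,i,a}$ constant and apply (1) with $\varepsilon/2$. The shrunken set witnesses the requirement for each of its members, a contradiction.

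(3) For some $n$, two different values of $g(M)\uh n$ each occur stationarily often on $S_0$. If not, there would be a single real $x$ with $g(M)=x$ for all but nonstationarily many $M\in S_0$, whereas $x\in M$ for club many $M$. Shrink $S_1$ so that $g(M)\uh n$ is constant on it, and shrink $S_0$ so that $g(M)\uh n$ takes a different constant value.
\end{proof}

\subsection{The fusion}

At stage $k$ we define stationary sets $S_t\subseteq S^*$ for $t\in2^k$. Initially, $S_t$ is the final value of $S_{t\uh(k-1)}$, or $S^*$ if $k=0$. It is then shrunk finitely many times. \emph{Requirement $e$} is that $A_e\cap H$ be large. It is activated at stage $e$, and it receives one new spread measure at each stage $k\geq e$.

\medskip
\noindent\textbf{Construction.} Stage $k$ has four steps.

\medskip
\noindent\textbf{Step 1: activating requirement $k$.} For each $t\in2^k$, choose $N_t$ typical for $S_t$. Since $\bigcap_tB_{N_t}\in\Wc$, there is an $i=i(k)\geq k$ for which this intersection has positive $\mu_i$-measure. By the covering property in Lemma \ref{lem:cert}, there are indices $a(t)$ such that
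\[
c_k=\frac12\,\mu_i\Bigl(\bigcap_{t\in2^k}\Gamma_{N_t,i,a(t)}\Bigr)>0.
\]
Let $\ell_k=\max_t\ell_{N_t,i,a(t)}$, and for $m\geq k$ let
\[
\varepsilon^k_m=c_k\,8^{-m-1}\,\ell_k^{-2^m}.
\]
By typicality, shrink each $S_t$ so that all $M\in S_t$ satisfy
\[
\ell_{M,i,a(t)}\leq\ell_k\quad\text{and}\quad\mu_i(\Gamma_{M,i,a(t)}\mathbin\triangle\Gamma_{N_t,i,a(t)})<\varepsilon^k_k.
\]
By Lemma \ref{lem:stat}(3), shrink further so that the sets $\{x_M:M\in S_t\}$, for $t\in2^k$, lie in pairwise disjoint clopen sets. In particular, the $S_t$ are disjoint. For $M\in S_t$, write
\[
\sigma^k_M=\sigma_{M,i,a(t)}\quad\text{and}\quad\Gamma^k_M=\Gamma_{M,i,a(t)}.
\]
Thus $(\sigma^k_M,\Gamma^k_M,\ell_k)$ is a certificate for $B_M$ over $M$.

Shrink $S_t$ so that $|\sigma^k_M|$ has a constant value $m_t$. List the standard parts of the members of $\dom\sigma^k_M$ as $w^{t,j}_M\in X$, for $j<m_t$, allowing repetitions. We call each pair $(t,j)$ a \emph{slot} of requirement $k$. By pressing down, shrink $S_t$ so that each slot $(t,j)$ is of one of two kinds:
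\begin{itemize}
\item \emph{vertical}: the first coordinate of $w^{t,j}_M$ is the same for all $M\in S_t$;
\item \emph{free}: for every $M\in S_t$, the first coordinate of $w^{t,j}_M$ is not in $M$.
\end{itemize}

\medskip
\noindent\textbf{Step 2: refining.} Using Lemma \ref{lem:stat}, shrink the sets $S_t$, $t\in2^k$, so that the following hold for all $e\leq k$.
\begin{enumerate}
\item[(a)] There is a set $E^e_t\subseteq\Omega$ such that $\mu_{i(e)}(\Gamma^e_M\mathbin\triangle E^e_t)<\varepsilon^e_k$ for all $M\in S_t$.
\item[(b)] The string $x_M\uh k$ is constant on $S_t$, and so is $w^{u,j}_M\uh k$ for every slot $(u,j)$ with $u=t\uh e$.
\item[(c)] If $(u,j)$ is a free slot of requirement $e$, and $t\neq t'$ both extend $u$, then the first coordinates of $w^{u,j}_M$ for $M\in S_t$ and for $M\in S_{t'}$ lie in two disjoint clopen sets.
\end{enumerate}

Let $G^e_k=\bigcap_{t\in2^k}E^e_t$. We check that
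\begin{equation}\label{eq:mass}
\mu_{i(e)}(G^e_k)\geq c_e.
\end{equation}
At stage $e$, each $E^e_t$ is within $2\varepsilon^e_e$ in measure of the corresponding set in the definition of $c_e$. At a stage $m>e$, each $E^e_t$ is within $2\varepsilon^e_{m-1}$ of $E^e_{t\uh(m-1)}$, because both approximate $\Gamma^e_M$ for any $M\in S_t$. Therefore
\[
\mu_{i(e)}(G^e_k)\geq2c_e-2^{e+1}\varepsilon^e_e-\sum_{m>e}2^{m+1}\varepsilon^e_{m-1}\geq2c_e-\frac{c_e}4-\frac{2c_e}3\geq c_e.
\]

\medskip
\noindent\textbf{Step 3: producing measures.} Going through $2^k$ in some order, choose $M_t$ typical for $S_t$. Require $M_t$ to contain $G^e_k$ for all $e\leq k$. Require it also to contain $M_s$, $B_{M_s}$, and $\sigma^e_{M_s}$, for all earlier $s\in2^k$ and all $e\leq k$. This is possible because the typical models form a stationary set. The chosen models form a chain under inclusion.

Fix $e\leq k$ and let $i=i(e)$. By (a),
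\[
\mu_i(G^e_k\setminus\Gamma^e_{M_t})<\varepsilon^e_k\leq\frac{c_e}{2\cdot2^k\,\ell_e^{2^k}}\qquad(t\in2^k).
\]
Together with \eqref{eq:mass}, this allows us to apply Lemma \ref{lem:amalg} with $r=2^k$. We obtain a level $n=n(e,k)\geq k$ and a probability measure $\nu^e_k$ concentrated on
\[
A_i\cap\bigcap_{t\in2^k}B_{M_t}\cap\Omega_n.
\]
This measure is $(p_i,8L_i/c_e)$-spread off $(K_i\uh n)\cup Y^e_k$, where
\[
Y^e_k=\{z_n:z\in\dom\sigma^e_{M_t}\text{ for some }t\in2^k\}.
\]
Since $\Dc_i$-almost every $n$ will do, we also require that $z_n\uh k=\st(z)\uh k$ for each of these finitely many virtual points $z$.

\medskip
\noindent\textbf{Step 4: protecting the measures.} Choose $n^*$ such that $\varphi_C(x)$ depends only on $x\uh n^*$ for every $C$ in the finite set $\bigcup_{e\leq k}\Omega_{n(e,k)}$. As $M_t$ is typical for $S_t$, we can shrink $S_t$ so that $x_M\uh n^*=x_{M_t}\uh n^*$ for all $M\in S_t$. This ends stage $k$.

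\medskip
\noindent\textbf{Verification.} For $b\in2^\omega$, let $x_b$ be the real such that $x_b\uh k=x_M\uh k$ for all $k$ and all $M\in S_{b\uh k}$. By (b), this defines a continuous function of $b$, and $x_b$ lies in the closure of $\{x_M:M\in S_{b\uh k}\}$ for every $k$. The separation in Step 1 makes the function injective. Hence
\[
R=\{x_b:b\in2^\omega\}
\]
is perfect. Let $H$ be defined from $R$ and $\iota$ as in the statement of the theorem.

Fix $e$, and let $k\geq e$. If $C$ is in the support of $\nu^e_k$, then $\varphi_C(x_{M_t})=\iota$ for all $t\in2^k$. By Step 4, $\varphi_C(x_b)=\iota$ for all $b$, so $C\in H$. Since $i(e)\geq e$, the measure $\nu^e_k$ is concentrated on $A_e\cap H$. Its spread constants do not depend on $k$, and its level tends to infinity with $k$. It remains to find one thin set that works for all $k$.

Let $(u,j)$ be a slot of requirement $e$. For $b$ extending $u$, let $w^{u,j}_b\in X$ be the point such that $w^{u,j}_b\uh k=w^{u,j}_M\uh k$ for all $k\geq e$ and all $M\in S_{b\uh k}$. By (b), this is again a continuous function of $b$, so its range is compact. Its first coordinate is a constant function of $b$ if the slot is vertical. By (c), it is an injective function of $b$ if the slot is free. In either case the range is a curve. Let $J$ be the union of the curves obtained from the finitely many slots of requirement $e$.

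For each $k\geq e$, choose a finite set $Z_k\subseteq X$ with $Z_k\uh n(e,k)=Y^e_k$. By (b) and the last requirement in Step 3, every point of $Z_k$ has the same restriction to $k$ as some point of $J$. So all accumulation points of $\bigcup_kZ_k$ belong to $J$, and the set
\[
K'=K_{i(e)}\cup J\cup\bigcup_{k\geq e}Z_k
\]
is compact. It is covered by countably many curves, and hence is thin.

For every $k\geq e$, the measure $\nu^e_k$ is $(p_{i(e)},8L_{i(e)}/c_e)$-spread off $K'\uh n(e,k)$. Thus $A_e\cap H$ is large. This proves Theorem \ref{thm:partition}, and with it Theorem \ref{thm:main}. \qed

\section{Open questions}\label{sec:questions}

Our argument separates dimension one from dimension two, and we have not separated the higher dimensions. In Lemma \ref{lem:amalg}, each branch of the tree receives its own layer. In a product of trees, each branch takes part in unboundedly many events, and the estimate is no longer uniform.

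\begin{question}
Is every $2$-HL ultrafilter $3$-HL? Is every $2$-HL ultrafilter universally Sacks-indestructible?
\end{question}

The ultrafilter of Theorem \ref{thm:main} does not distinguish products from iterations, since both destroy it at the second real.

\begin{question}
Is it consistent that some ultrafilter is preserved by every countable support iteration of $\Sb$, but is destroyed by $\Sb\times\Sb$?
\end{question}

\end{document}
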